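\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\PPP}{\mathbb P}
\newcommand{\EEE}{\mathbb E}
\newcommand{\orig}{\mathbf 0}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Greedy lattice animals at criticality]{Greedy lattice animals: size and weight at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the sites of $\Zd$, $d\ge2$, carry independent and identically distributed real scores, and let $N$ be the asymptotic weight per site of the heaviest connected set of given size through the origin. Suppose that positive scores occur and have an exponential tail. The heaviest connected subset of a box of side $n$ is known to have at most logarithmic size and weight if $N<0$, and to have size and weight of order $n^d$ if $N>0$. We prove that, in the critical case $N=0$ and in every dimension, its diameter is at least a power of $n$ and its weight is at least a constant multiple of $(\log n)^2$. No condition is placed on the negative tail of the scores.
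\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$, and let $\{X_\bv:\bv\in\Zd\}$ be independent real random variables with law $F$, which we call scores. By an {\it animal} we mean a finite, nonempty, connected subset $\xi$ of $\Zd$. Its {\it weight} is $S(\xi)=\sum_{\bv\in\xi}X_\bv$. Write $N_n$ for the greatest weight of an animal that has $n$ sites and contains $\orig$. Cox, Gandolfi, Griffin and Kesten \cite{CGGK,GK} showed that $n^{-1}N_n$ converges for non-negative scores under a moment condition. Martin \cite{Martin} weakened that condition, and the optimal one has recently been found by Baslingker, Spivak and Vir\'ag \cite{BSV}. Scores of both signs were treated by Dembo, Gandolfi and Kesten. Their result \cite[Theorem 2.1]{DGK} implies that, if
\begin{equation}\label{tail}
\EEE\, e^{aX_\orig}<\infty\quad\text{for some }a>0,
\end{equation}
then $n^{-1}N_n$ tends almost surely to a finite constant $N$, whatever the negative tail of $F$ may be.

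The sign of $N$ governs a phase transition. Let $B_n=\{0,\ldots,n-1\}^d$, and let $G_n$ be the greatest weight of an animal in $B_n$. An animal in $B_n$ of this weight is called {\it greedy}, and $L_n$ is the least size of a greedy animal. Under \eqref{tail}, both $G_n$ and $L_n$ are $O(\log n)$ when $N<0$, and both are of order $n^d$ when $N>0$ \cite{DGK}. Hammond \cite{Hammond} proved that $n^{-d}G_n$ converges, described the geometry of the supercritical animal, and began the study of the critical case. He showed that, if $N=0$, then $G_n=o\big(n(\log n)^c\big)$ for each $c>d/(d-1)$, and he raised the matter of the true rate of growth.

We approach the critical case from below. If $F$ gives no mass to $(0,\infty)$, then $L_n=1$, so we suppose that
\begin{equation}\label{pos}
\PPP(X_\orig>0)>0.
\end{equation}
Any law that satisfies \eqref{tail} and is unbounded above, the Gaussian for example, has a translate for which $N=0$ and \eqref{pos} holds. A run of positive scores shows that $G_n\ge c\log n$. We are aware of no better lower bound in the literature, so that it has remained possible that the critical animal is as small and as light as a subcritical one. Our main result rules this out: like the largest cluster in critical percolation, the critical greedy animal is polynomially large.

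\begin{theorem}\label{thmsize}
Suppose that $F$ satisfies \eqref{tail} and \eqref{pos}, and that $N=0$. There exists $\delta>0$ such that, almost surely, for all large $n$, every greedy animal in $B_n$ has diameter greater than $n^\delta$. In particular,
\[
L_n\ge n^\delta .
\]
More generally, for each $\theta\in(0,1]$, there exists $\delta>0$ for which the same conclusion holds for every animal in $B_n$ of weight at least $\theta G_n$.
\end{theorem}

The second result shows that the weight is superlogarithmic.

\begin{theorem}\label{thmweight}
Under the hypotheses of Theorem \ref{thmsize}, there exists $c>0$ such that, almost surely,
\[
G_n\ge c(\log n)^2\quad\text{for all large }n.
\]
\end{theorem}

Subtracting $N$ from the scores makes any law critical. Theorem \ref{thmweight} therefore has consequences for laws that are not critical.

\begin{corollary}\label{cor}
Suppose that $F$ satisfies \eqref{tail} and that $\PPP(X_\orig>N)>0$. There exist $c,C\in(0,\infty)$ such that the following hold for all small $\eps>0$.
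\begin{enumerate}
\item[(i)] If $G_n^\eps$ is the value of $G_n$ for the scores $X_\bv-N-\eps$, then, almost surely,
\[
\liminf_{n\to\infty}\frac{G_n^\eps}{\log n}\ge c\log(1/\eps).
\]
\item[(ii)] We have
\[
\liminf_{n\to\infty}\frac1n\log\PPP\big(N_n\ge(N+\eps)n\big)\ge-\frac{C\eps}{\log(1/\eps)} .
\]
\end{enumerate}
\end{corollary}

Thus the constant in the subcritical logarithmic law diverges at the transition, and the exponential cost of an upper deviation of $n^{-1}N_n$ has zero slope at $N$. Upper deviations for a continuum version of the model are studied by Verg\`es \cite{Verges}.

These bounds are presumably not sharp. We expect that $G_n$ is at least a power of $n$ at criticality, and that greedy animals have diameter $n^{1-o(1)}$. We have not been able to prove either statement, and the value of $\delta$ given by our argument is very small.

\medskip
\noindent{\bf The method: recovering a hidden location.}
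Both proofs start from a finite-size criterion. If $N=0$, then $B_n$ contains an animal of polynomial diameter whose weight is not very negative. In percolation, such a criterion would settle the matter, because a long cluster is a large one. Here it does not, since a long animal of weight close to zero is beaten by a short run of positive scores.

What a long animal offers is a polynomial number of locations at which weight may be added. Adding weight at a prescribed location is improbable. The choice of location recoups part of this cost, provided that the location can be recovered, up to a short list, from the altered scores. For Theorem \ref{thmsize}, we attach rare heavy animals to the long one, and their rarity identifies them. For Theorem \ref{thmweight}, the alterations are too mild to be rare. We raise a few scores on the long animal itself, which puts a step into the function that records its accumulated weight. A function of small range cannot resemble a step at many points on many scales, and this identifies the location.

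Several ingredients have precedents. The finite-size criterion is in the tradition of Hammersley \cite{Hammersley} and Kesten \cite{Kesten}. The joining of animals at extremal sites is used in \cite{GK,Martin}. The tail bound in Lemma \ref{lemtail} adapts to signed weights the device of splitting a cluster and applying the BK inequality, as used by Hutchcroft \cite{Hutchcroft}. Altering the environment along an optimizer is the method of van den Berg and Kesten \cite{BK93}. Modification arguments were used by Nakajima \cite{Nakajima} to prove that non-random fluctuations in first passage percolation diverge in every dimension. Lemma \ref{lemstep} is akin to the dimension bounds for mean porous sets in \cite{KR}.

\medskip
\noindent{\bf Organization.}
Section \ref{secprelim} collects estimates on the median of $G_n$ and proves the finite-size criterion. Theorem \ref{thmsize} is proved in Section \ref{secsize}, and Theorem \ref{thmweight} in Section \ref{secweight}. These two sections do not depend on each other. Corollary \ref{cor} is derived in Section \ref{seccor}.

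\medskip
\noindent{\bf Remark.}
From now on we assume \eqref{tail}, \eqref{pos} and $N=0$. Constants depend only on $d$ and $F$ unless we say otherwise. We write $\|\cdot\|$ for the sup-norm, in which diameters are measured, and $|\cdot|$ for the Euclidean norm of a vector or the size of a set. An $r$-box is a translate of $B_r$.

\section{Medians and long animals}\label{secprelim}

\begin{defin}
Set $g(n)=\inf\{t:\PPP(G_n>t)\le1/2\}$ and, for $n\ge2$, $\rho(n)=g(n)/\log n$.
\end{defin}

The function $g$ is non-decreasing, and $\PPP(G_n>g(n))\le1/2\le\PPP(G_n\ge g(n))$. We record three consequences of the independence of disjoint boxes. Firstly, since $1-e^{-1}>1/2$,
\begin{equation}\label{repl}
\text{if }p=\PPP(G_r\ge s)>0,\text{ then }g\big(r\lceil1/p\rceil\big)\ge s .
\end{equation}
Secondly, $\PPP\big(G_n<g(\lfloor\sqrt n\rfloor)\big)\le2^{-\lfloor\sqrt n\rfloor^d}$, so that, almost surely,
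\begin{equation}\label{aslower}
G_n\ge g(\lfloor\sqrt n\rfloor)\quad\text{for all large }n .
\end{equation}
Thirdly, fix $\eta>0$ for which $q=\PPP(X_\orig\ge2\eta)>0$. Considering $n$ disjoint line segments, each of length a small multiple of $\log n$, we see that
\begin{equation}\label{logbound}
g(n)\ge c\log n\quad\text{for all large }n .
\end{equation}

We will use the BK inequality \cite{BK85} in the following form. It is a case of the inequality for several events and real coordinates in \cite{AGH}. If $\mathcal F_1,\ldots,\mathcal F_j$ are finite families of animals and $t_1,\ldots,t_j\in\mathbb R$, then
\begin{equation}\label{bk}
\PPP\big(\exists\text{ disjoint }\zeta_i\in\mathcal F_i:\ S(\zeta_i)>t_i\text{ for all }i\big)\le\prod_{i=1}^j\PPP\Big(\max_{\zeta\in\mathcal F_i}S(\zeta)>t_i\Big).
\end{equation}

The next lemma, like \eqref{repl} and \eqref{aslower}, is valid for every law $F$.

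\begin{lemma}\label{lemchain}
For $r,j\ge1$ and $s\in\mathbb R$,
\begin{equation}\label{chain}
\PPP(G_{jr}\ge js)\ge\big(r^{-2d}\,\PPP(G_r\ge s)\big)^j .
\end{equation}
If $n'\ge n\ge2$ and $g(n)\ge0$, then
\begin{equation}\label{mono}
\rho(n')\ge\rho(n)/(8d).
\end{equation}
\end{lemma}

\noindent{\bf Proof:}
For $\bx,\by\in B_r$, consider the event that some animal in $B_r$ of weight at least $s$ contains $\bx$ and $\by$ and lies in the slab $\{x_1\le z_1\le y_1\}$. For some choice of $\bx$ and $\by$, its probability is at least $r^{-2d}\PPP(G_r\ge s)$. Translate this event by $i(\by-\bx+\be_1)$, for $0\le i<j$. The translated slabs are disjoint, so the translated events are independent. When they all occur, the $j$ animals link up to form an animal in a fixed $jr$-box. This proves \eqref{chain}.

It follows that $\PPP(G_{jn}\ge jg(n))\ge n^{-3dj}$. Since $jn\le n^{dj}$, \eqref{repl} gives $g(n^{4dj})\ge jg(n)$. Put $x=\log n'/\log n$. Then
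\[
g(n')\ge\max\{1,\lfloor x/(4d)\rfloor\}\,g(n)\ge xg(n)/(8d),
\]
which is \eqref{mono}. $\Box$

\begin{lemma}\label{lemtail}
There exists $c_1>0$ such that, for all large $n$, all $r\le\sqrt n$ and all $u\ge0$,
\[
\PPP\big(G_r\ge(1+u)g(n)\big)\le3n^{-c_1u}.
\]
\end{lemma}

\noindent{\bf Proof:}
Write $g=g(n)>0$ and $p=\PPP(G_r>g)$. The box $B_n$ contains at least $\sqrt n$ disjoint $r$-boxes, so that $(1-p)^{\sqrt n}\ge1/2$, and hence $p\le n^{-1/2}$. Let $H$ be the greatest number of disjoint animals in $B_r$ each of which has weight exceeding $g$. By \eqref{bk}, $\PPP(H\ge t)\le n^{-t/2}$ for $t\ge0$. Set $b=(2d/a)\log n$ and $Y=\sum_{\bv\in B_r}(X_\bv-b)^+$. For large $n$,
\[
\EEE\, e^{aY}\le\big(1+n^{-2d}\,\EEE\, e^{aX_\orig}\big)^{r^d}\le2 .
\]

Take a rooted spanning tree of an animal in $B_r$. If the animal has weight exceeding $g$, there is a site $\bv$ whose subtree has weight exceeding $g$, while that of no proper descendant of $\bv$ does. This subtree has weight at most $2dg+b+(X_\bv-b)^+$. Remove it. What remains is connected or empty, and we repeat the step until its weight is at most $g$. This shows that
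\[
G_r\le g+(2dg+b)H+Y .
\]
By \eqref{logbound}, $2dg+b\le Cg$. Therefore
\[
\PPP\big(G_r\ge(1+u)g\big)\le\PPP\big(H\ge u/(2C)\big)+\PPP(Y\ge ug/2)\le n^{-u/(4C)}+2e^{-aug/2},
\]
and a further use of \eqref{logbound} completes the proof. $\Box$

\begin{defin}
An $r$-arm from $\bv$ is an animal $\zeta$ that contains $\bv$ and satisfies $\max_{\bz\in\zeta}\|\bz-\bv\|=r$. Let $W_r$ be the greatest weight of an $r$-arm from $\orig$.
\end{defin}

The hypothesis on $N$ enters the proofs of the two theorems only through the next lemma.

\begin{lemma}\label{lemarm}
There exists $C_2>0$ such that, for all large $r$,
\[
\PPP\big(W_r\ge-C_2\,g(r^{30d})\big)\ge r^{-15d}.
\]
\end{lemma}

\noindent{\bf Proof:}
Let $\Delta=(2r+3)^d$. We claim that
\begin{equation}\label{criterion}
\EEE\, e^{\lambda W_r}\ge\frac1{28\Delta^2}\quad\text{for every }\lambda>0 .
\end{equation}
Let $\xi$ be an animal containing $\orig$, and take a spanning tree rooted at $\orig$. Call a site $\bv$ deep if its subtree contains a site at distance at least $r$ from $\bv$. If there is a deep site other than $\orig$, choose one that has no deep proper descendant. Its subtree is an $r$-arm from that site. Remove this subtree, and repeat for as long as possible.

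We obtain a partition of $\xi$ into a set $\zeta_0\subseteq[-r,r]^d$ containing $\orig$, and $r$-arms $\zeta_1,\ldots,\zeta_j$ from sites $\bv_1,\ldots,\bv_j$, where $j\ge|\xi|/\Delta-1$. The parent of $\bv_i$ lies in $\zeta_0$ or in an arm removed later. Hence $\{\orig,\bv_1,\ldots,\bv_j\}$ is connected in the graph that joins sites at distance at most $r+1$. Any such set is the range of a walk of $2j$ steps from $\orig$ in that graph, so there are at most $\Delta^{2j}$ of them.

Let $D_j$ be the event that there are disjoint $r$-arms $\zeta_1,\ldots,\zeta_j$, issuing from the nonzero sites of such a set, with $\lambda\sum_iS(\zeta_i)\ge-j$. We sum over the values $t_i=\lceil\lambda S(\zeta_i)\rceil$, which satisfy $\sum_it_i\ge-j$, and apply \eqref{bk}. This gives
\[
\PPP(D_j)\le\Delta^{2j}e^j\Big(\sum_{t\in\mathbb Z}e^t\,\PPP(\lambda W_r>t-1)\Big)^j\le\big(14\Delta^2\,\EEE\, e^{\lambda W_r}\big)^j .
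\]
If \eqref{criterion} fails, then, almost surely, only finitely many of the $D_j$ occur. Every large animal $\xi$ containing $\orig$ then satisfies
\[
S(\xi)\le\sum_{\|\bv\|\le r}X_\bv^+-\lambda^{-1}\big(|\xi|/\Delta-1\big).
\]
This forces $N<0$, a contradiction. So \eqref{criterion} holds.

Now put $n=r^{30d}$, $\alpha=\min\{c_1/4,1/10\}$ and $\lambda=\alpha\log n/g(n)$. The variable $W_r$ is at most a copy of $G_{2r+1}$. Integrating the bound in Lemma \ref{lemtail}, we find that $\EEE\, e^{2\lambda W_r}\le4n^{2\alpha}\le4n^{1/5}$. By \eqref{criterion}, $\EEE\, e^{\lambda W_r}\ge2n^{-1/10}$ for large $r$. The Paley--Zygmund inequality gives
\[
\PPP\big(e^{\lambda W_r}\ge n^{-1/10}\big)\ge n^{-2/5}/4\ge n^{-1/2}.
\]
This is the assertion, with $C_2=1/(10\alpha)$. $\Box$

\section{The size of the critical animal: proof of Theorem \ref{thmsize}}\label{secsize}

By \eqref{chain}, chaining $j$ heavy animals multiplies both their weight and the logarithm of their improbability by about $j$. We now show that it is cheaper to hang them on a long arm. The saving is the factor $\ell$ that accompanies $p$ in the next bound.

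\begin{lemma}\label{lemattach}
Let $r$ be large. Let $j\ge1$ and $\ell\ge jr^3$ be integers, let $s>0$ and $t\in\mathbb R$, and suppose that $p=\PPP(G_r\ge s)>0$. Then
\[
\PPP(G_{5\ell}\ge js-t)\ge\Big(\frac{\PPP(W_\ell\ge-t)}{2d}-(5\ell)^dp\Big)\Big(\frac{\ell p}{j^2r^{6d}}\Big)^j .
\]
\end{lemma}

\noindent{\bf Proof:}
Let $\Lambda=[-2\ell,2\ell]^d\cap\Zd$ and $R=d^2r^2$. Call an animal {\it rich} if its diameter is less than $r$ and its weight is at least $s$. Call a site rich if it belongs to a rich animal contained in $\Lambda$. A {\it socket} is a pair $\sigma=(\bx,\bw)$, where $\bx\in\Lambda$, $\bw\in\Zd$ and $\|\bw\|\le R$. We call $\bx$ its root, and
\[
H(\sigma)=\big\{\bz\in\Zd:\|\bz-\bx\|<r,\ (\bz-\bx)\cdot\bw\ge0\big\}
\]
its region. Let $\mathcal C(\sigma)$ be the event that $H(\sigma)$ contains a rich animal through $\bx$. Every animal in $B_r$ has a site that minimizes $\bz\cdot\bw$. By a union bound over that site and translation invariance,
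\begin{equation}\label{socketprob}
\PPP(\mathcal C(\sigma))\ge r^{-d}p .
\end{equation}

Let $\mathcal E$ be the event that there is no rich site, and that some $\ell$-arm $\xi$ from $\orig$ of weight at least $-t$ has a site with first coordinate $\ell$. By symmetry and a union bound,
\begin{equation}\label{eprob}
\PPP(\mathcal E)\ge\PPP(W_\ell\ge-t)/(2d)-(5\ell)^dp .
\end{equation}
On $\mathcal E$, we select such an arm $\xi$, and make the choices in the next paragraph, by deterministic rules.

Let $K=\lfloor\ell/(4R)\rfloor$, so that $K\ge\ell/(8R)\ge j$. For $1\le i\le K$, the hyperplane $\{z_1=4Ri\}$ meets $\xi$. Moving from a site of this intersection in the direction $\be_2$, we reach a site $\bc_i$ whose Euclidean distance from $\xi$ lies in $[R,R+1)$. Let $\by_i\in\xi$ realize this distance, and put $\bw_i=\bc_i-\by_i$. Choose a signed coordinate vector $\be$ with $\be\cdot\bw_i\ge R/\sqrt d$, and let $\sigma_i=(\by_i+\be,\bw_i)$. For $\bz\in H(\sigma_i)$,
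\[
|\bz-\bc_i|^2=|\bw_i|^2+|\bz-\by_i|^2-2(\bz-\by_i)\cdot\bw_i\le|\bw_i|^2+dr^2-2R/\sqrt d<|\bw_i|^2 .
\]
Thus $H(\sigma_i)$ is disjoint from $\xi$, although its root is adjacent to $\xi$. These regions lie in $\Lambda$. They are pairwise disjoint, because the sites $\bc_i$ are at least $4R$ apart.

For a fixed set $\Sigma$ of $j$ sockets with disjoint regions, form the field $X^\Sigma$ from $X$ by replacing the scores in each region $H(\sigma)$, $\sigma\in\Sigma$, by an independent sample conditioned on $\mathcal C(\sigma)$. By \eqref{socketprob}, the law of $X^\Sigma$ is at most $(r^d/p)^j$ times that of $X$. Let $\mathcal B$ be the set of fields for which $\Lambda$ contains an animal of weight at least $js-t$, and for which there are at most $j(4r)^d$ rich sites.

Suppose that $\mathcal E$ occurs and that $\Sigma\subseteq\{\sigma_1,\ldots,\sigma_K\}$. In the field $X^\Sigma$, the roots of $\Sigma$ are rich, and the union of $\xi$ with the $j$ new rich animals is an animal of weight at least $js-t$. Moreover, every rich animal in $\Lambda$ meets a resampled region, so that every rich site is within distance $2r-2$ of a root. Hence $X^\Sigma\in\mathcal B$. Summing over all $\Sigma$, we obtain
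\begin{align*}
\binom Kj\PPP(\mathcal E)&\le\sum_\Sigma\PPP\big(X^\Sigma\in\mathcal B,\text{ and the roots of $\Sigma$ are rich in }X^\Sigma\big)\\
&\le(r^d/p)^j\sum_\Sigma\PPP\big(X\in\mathcal B,\text{ and the roots of $\Sigma$ are rich in }X\big)\\
&\le(r^d/p)^j\big(j(4r)^d(2R+1)^d\big)^j\,\PPP(X\in\mathcal B).
\end{align*}
Now $\binom Kj\ge(\ell/(8Rj))^j$, and $8R\,r^d(4r)^d(2R+1)^d\le r^{6d}$ for large $r$. Since $\PPP(X\in\mathcal B)\le\PPP(G_{5\ell}\ge js-t)$, the lemma follows from \eqref{eprob}. $\Box$

\medskip
Iterating this saving shows that $g$ grows faster than linearly in $\log n$, starting from every scale.

\begin{prop}\label{propgrowth}
For each $A\ge1$, there exists $M\in\mathbb N$ such that $\rho(n^M)\ge A\rho(n)$ for all large $n$.
\end{prop}

\noindent{\bf Proof:}
Set $\beta=1/(40d)$ and $\kappa=12d/\beta$. For $r\ge2$ and $s>0$ such that $p=\PPP(G_r\ge s)>0$, define the {\it price} of the pair $(r,s)$ to be
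\[
h=\log(1/p)+\kappa\log r .
\]
Since $r\lceil1/p\rceil\le e^h$, it follows from \eqref{repl} that
\begin{equation}\label{priceuse}
\rho(\lfloor e^h\rfloor)\ge s/h .
\end{equation}
Let $C_A=8dC_2A(\kappa+1)$. Fix an integer $j\ge10$ so large that
\begin{equation}\label{jchoice}
(1-\beta/2)j+\kappa+2\le j\qquad\text{and}\qquad\frac{j-C_A}{(1-\beta/2)j+\kappa+2}\ge1+\beta/4 .
\end{equation}
Fix $T\in\mathbb N$ with $(1+\beta/4)^T>8dA(\kappa+1)$, and let $M=j^T(\kappa+1)$.

Suppose that $n$ is large and that $\rho(n^M)<A\rho(n)$. By \eqref{mono},
\begin{equation}\label{flat}
\rho(m)\le8dA\rho(n)\quad\text{for }n\le m\le n^M .
\end{equation}
Call a pair $(r,s)$ {\it admissible} if $r\ge n$ and its price satisfies $h\le M\log n$ and $s/h\ge\rho(n)/(\kappa+1)$. We claim that, given an admissible pair, there is a pair $(r',s')$ with $r'\ge n$ whose price $h'$ satisfies
\begin{equation}\label{improve}
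h'\le jh\qquad\text{and}\qquad s'/h'\ge(1+\beta/4)\,s/h .
\end{equation}
In verifying this, we use the bound $h\ge\kappa\log r\ge\kappa\log n$, which shows in particular that $h$ is large.

Suppose firstly that $p\ge e^{-h/2}$. Take $(r',s')=(jr,js)$. By \eqref{chain}, and because $r\ge j$,
\[
h'\le jh/2+2dj\log r+\kappa\log(jr)\le jh\big(1/2+2d/\kappa+2/j\big)\le3jh/4 .
\]
This gives \eqref{improve}.

Suppose instead that $p<e^{-h/2}$. Take $\ell=\lceil e^{\beta h}\rceil$ and $t=C_2\,g(\ell^{30d})$. Then $\ell\ge r^{12d}\ge jr^3$, and $n\le\ell^{30d}\le e^h\le n^M$. By \eqref{flat} and admissibility,
\[
t\le8dC_2A\rho(n)h\le C_As .
\]
We apply Lemma \ref{lemattach}. Since $\ell^{16d}=O(e^{2h/5})$ and $p<e^{-h/2}$, Lemma \ref{lemarm} bounds the first factor there:
\[
\frac{\PPP(W_\ell\ge-t)}{2d}-(5\ell)^dp\ge\frac{\ell^{-15d}}{4d}\ge e^{-h}.
\]
For the second factor, note that $p\ge e^{-h}$ and $r^{6d}\le e^{\beta h/2}$, so that $\ell p/r^{6d}\ge e^{-(1-\beta/2)h}$. The pair $(r',s')=(5\ell,js-t)$ therefore has price
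\[
h'\le h+(1-\beta/2)jh+2j\log j+\kappa\log(5\ell)\le\big((1-\beta/2)j+\kappa+2\big)h .
\]
As $s'\ge(j-C_A)s$, we obtain \eqref{improve} from \eqref{jchoice}. This proves the claim.

The pair $(n,g(n))$ has price at most $(\kappa+1)\log n$, and so is admissible. By the choice of $M$, we may apply the claim $T$ times, obtaining an admissible pair each time. The last pair satisfies $s/h>8dA\rho(n)$ and $n\le\lfloor e^h\rfloor\le n^M$. In view of \eqref{priceuse}, this contradicts \eqref{flat}. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thmsize}:}
Let $C_3=4+2(d+2)/c_1$. Apply Proposition \ref{propgrowth} with $A=24dC_3/\theta$ to obtain $M$. Put $\delta=1/(7M)$ and $m=\lceil n^{3\delta}\rceil$.

For large $n$, every animal in $B_n$ of diameter at most $n^\delta$ lies in one of $n^d$ boxes of side $\lfloor\sqrt m\rfloor$. Let $u=(d+2)/(3\delta c_1)$. By Lemma \ref{lemtail}, the probability that one of these animals has weight at least $(1+u)g(m)$ is at most $3n^dm^{-c_1u}\le3n^{-2}$. Almost surely, then, for all large $n$, each of them has weight less than
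\[
(1+u)g(m)\le C_3\,\rho(m)\log n ,
\]
where we used $\log m\le4\delta\log n$.

On the other hand, $m^M\le\lfloor\sqrt n\rfloor$ for large $n$. By \eqref{aslower}, \eqref{mono} and Proposition \ref{propgrowth}, almost surely, for all large $n$,
\[
G_n\ge\frac13\rho(\lfloor\sqrt n\rfloor)\log n\ge\frac{\rho(m^M)}{24d}\log n\ge\frac{C_3}{\theta}\,\rho(m)\log n .
\]
Hence every animal in $B_n$ of diameter at most $n^\delta$ has weight less than $\theta G_n$. The statement about greedy animals is the case $\theta=1$. $\Box$

\section{The weight of the critical animal: proof of Theorem \ref{thmweight}}\label{secweight}

We begin with the deterministic fact that will allow us to locate a step.

\begin{defin}
Fix $J\in\mathbb N$ and $s>0$. A block is a subset of $\{1,\ldots,3^J\}$ of the form $\{k3^i+1,\ldots,(k+1)3^i\}$, where $1\le i\le J$. Each block divides into a left, a middle and a right third. Given $\Phi:\{1,\ldots,3^J\}\to\mathbb R$, a block $I$ is uneven for $\Phi$ if one of its thirds $I'$ satisfies
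\[
\max_{I'}\Phi\le\max_I\Phi-s/2 .
\]
Let $T(\Phi)$ be the set of points that lie in at least $J/12$ uneven blocks.
\end{defin}

\begin{lemma}\label{lemstep}
If the values of $\Phi$ are covered by two intervals of length $Js/1000$, then $|T(\Phi)|\le2e^{-J/100}3^J$.
\end{lemma}

\noindent{\bf Proof:}
Choose a uniform point by starting from the largest block and passing $J$ times to a uniformly chosen third. The maximum of $\Phi$ over the current set never increases. Call a move a drop if it reduces this maximum by at least $s/2$. The hypothesis implies that there are at most $J/250+1$ drops.

Let $D_i$ be the number of drops among the first $i$ moves, and let $V_i$ be the number of these moves that are made from an uneven block. A move from an uneven block is a drop with conditional probability at least $1/3$. Hence $2^{-D_i}(6/5)^{V_i}$ is a supermartingale, and
\[
\PPP(V_J\ge J/12)\le2^{J/250+1}(5/6)^{J/12}\le2e^{-J/100}.\qquad\Box
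\]

\medskip
\noindent{\bf Proof of Theorem \ref{thmweight}:}
By \eqref{aslower} and the monotonicity of $g$, it is enough to find $\eps\in(0,1]$ such that $g(r^{30d})>\eps(\log r)^2$ for all large $r$. Write $n=r^{30d}$ and $g=g(n)$. We suppose that $r$ is large and that
\begin{equation}\label{contrary}
g\le\eps(\log r)^2 ,
\end{equation}
and we derive a contradiction when $\eps$ is small.

\medskip
\noindent{\it A long animal and its profile.}
Let $\ell=\lceil(\log r)^3\rceil$, and let $J$ be the largest integer for which $3^J\ell\le r$. Then $\frac12\log r\le J\le\log r$.

Let $\mathcal A$ be the set of animals in $B_n$ of diameter at least $r$. For each $A\in\mathcal A$, fix a self-avoiding path $\gamma_1,\ldots,\gamma_{3^J\ell}$ in $A$, and a spanning tree of $A$ that contains the edges of this path. These choices depend on the set $A$ alone. Deleting the edges of the path breaks the tree into components, one for each $\gamma_i$. For $1\le u\le3^J$, let $A_u$ be the union of the components that contain $\gamma_1,\ldots,\gamma_{u\ell}$, and let
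\[
P_u(A)=\{\gamma_i:(u-1)\ell<i\le u\ell\}.
\]
The sets $A_u$ and $P_u(A)$ are animals, and $A\setminus A_u$ is an animal or is empty.

Let $\xi=\xi(X)$ be the heaviest member of $\mathcal A$, with ties broken according to a fixed ordering of $\mathcal A$. Define its {\it profile} by $\Phi_X(u)=S(\xi_u)$. The box $B_n$ contains at least $n$ disjoint $(2r+1)$-boxes, and $r^{-15d}=n^{-1/2}$. By Lemma \ref{lemarm}, the event
\[
\mathcal E=\{G_n\le g\}\cap\{S(\xi)\ge-C_2g\}
\]
therefore has probability at least $1/3$. On $\mathcal E$, no animal in $B_n$ has weight greater than $g$. Apply this to $\xi_u$, to $\xi\setminus\xi_u$, to $P_u(\xi)$, and to the at most $2d$ components of $\xi\setminus\{\bv\}$. We find that, for all $u$ and all $\bv\in\xi$,
\begin{equation}\label{onE}
-(C_2+1)g\le\Phi_X(u)\le g,\qquad S(P_u(\xi))\le g,\qquad X_\bv\ge-(C_2+2d)g .
\end{equation}

Recall the constants $\eta$ and $q$ fixed before \eqref{logbound}. Set
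\[
s=1000(C_2+2)g/J\qquad\text{and}\qquad M=\lceil2s/(q\eta)\rceil .
\]
By \eqref{contrary}, $s\le4000(C_2+2)\eps J$. We choose $\eps$ so small that $M\le J/200+1$. In particular, $M\le\ell$.

Define the {\it list} $\mathcal T(X)$ to be $T(\Phi_X)$ if the values of $\Phi_X$ can be covered by two intervals of length $Js/1000=(C_2+2)g$, and to be empty otherwise. By Lemma \ref{lemstep}, for every field $X$,
\begin{equation}\label{listsize}
|\mathcal T(X)|\le2e^{-J/100}3^J .
\end{equation}

\medskip
\noindent{\it Raising scores on the animal.}
Let $X'$ be an independent copy of $X$. For $U\subseteq B_n$, let $X^U_\bv=\max\{X_\bv,X'_\bv\}$ if $\bv\in U$, and $X^U_\bv=X_\bv$ otherwise. The law of $\max\{X_\bv,X_\bv'\}$ is at most twice that of $X_\bv$. So, for fixed $U$, the law of $X^U$ is at most $2^{|U|}$ times that of $X$.

If $U\subseteq\xi(X)$, then $\xi(X^U)=\xi(X)$. Indeed, $\xi(X)$ receives the whole of the increase in the scores. It thus remains a maximizer, and every new maximizer was a maximizer before.

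For each $u$, let $U_u$ be a subset of $P_u(\xi(X))$ of size $M$, chosen uniformly given $X$ and $X'$. For any measurable set $\mathcal B$ of fields, with the inner sums below running over the $M$-element subsets $U$ of $P_u(A)$,
\begin{align*}
\PPP(X^{U_u}\in\mathcal B)&=\sum_{A\in\mathcal A}\binom\ell M^{-1}\sum_U\PPP\big(\xi(X)=A,\ X^U\in\mathcal B\big)\\
&\le\sum_{A\in\mathcal A}\binom\ell M^{-1}\sum_U\PPP\big(\xi(X^U)=A,\ X^U\in\mathcal B\big)\ \le\ 2^M\,\PPP(X\in\mathcal B).
\end{align*}
Take $\mathcal B$ to be the set of fields whose list contains $u$, and sum over $u$. By \eqref{listsize} and the bound on $M$,
\begin{equation}\label{upper}
3^{-J}\sum_u\PPP\big(u\in\mathcal T(X^{U_u})\big)\le2^{M+1}e^{-J/100}\le4e^{-J/200}\le4r^{-1/400}.
\end{equation}

\medskip
\noindent{\it The list contains the location.}
We now bound the left-hand side of \eqref{upper} from below. Fix a field $X$ for which $\mathcal E$ occurs. Call $u$ {\it ordinary} if $u\notin T(\Phi_X)$, and if $u$ lies in the middle third of at least $J/4$ blocks. By \eqref{onE}, Lemma \ref{lemstep} applies to $\Phi_X$. Together with the weak law of large numbers for ternary digits, it shows that at least half of the points $u$ are ordinary.

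Let $u$ be ordinary. The total increase in the scores is $Z=\sum_{\bv\in U_u}(X'_\bv-X_\bv)^+$, which is at least
\[
Z_0=\sum_{\bv\in U_u}\mathbf 1\{X'_\bv\ge2\eta\}\,(2\eta-X_\bv)^+ .
\]
By \eqref{onE} and \eqref{contrary}, we have $Z_0\le CM(\log r)^2$ and
\[
\EEE(Z_0\mid X)\ge\frac{qM}{\ell}\big(2\eta\ell-g\big)\ge q\eta M .
\]
Since $s\le q\eta M/2$, it follows that
\begin{equation}\label{gain}
\PPP(Z\ge s\mid X)\ge c(\log r)^{-2}.
\end{equation}

Suppose that $Z\ge s$. The animal $\xi$ is unchanged by the raising, so the profile of $X^{U_u}$ is
\[
\Phi'(u')=\Phi_X(u')+Z\,\mathbf 1\{u'\ge u\}.
\]
Its values are covered by two intervals of length $(C_2+2)g$, and hence $\mathcal T(X^{U_u})=T(\Phi')$. Let $I$ be a block that is not uneven for $\Phi_X$ and has $u$ in its middle third. Write $I_-$ and $I_+$ for its left and right thirds. Then
\[
\max_{I_+}\Phi'=\max_{I_+}\Phi_X+Z>\max_I\Phi_X+s/2\ge\max_{I_-}\Phi'+s/2 ,
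\]
so that $I$ is uneven for $\Phi'$. Since $u$ is ordinary, there are at least $J/4-J/12\ge J/12$ such blocks. Thus $u\in\mathcal T(X^{U_u})$.

By \eqref{gain} and $\PPP(\mathcal E)\ge1/3$, the left-hand side of \eqref{upper} is at least $(c/6)(\log r)^{-2}$. For large $r$, this contradicts \eqref{upper}. $\Box$

\section{Away from criticality: proof of Corollary \ref{cor}}\label{seccor}

Subtracting $N$ from each score, we may suppose that $N=0$, so that our standing assumptions hold. Let $r=\lfloor\eps^{-1/d}\rfloor$ and $s=g(r)$. The proof of Theorem \ref{thmweight} shows that $s\ge c(\log(1/\eps))^2$ for small $\eps$. In particular, we may assume that $s\ge4$.

(i) An animal in $B_r$ has at most $1/\eps$ sites, so $G_r^\eps\ge G_r-1$. The median of $G_r^\eps$ is thus at least $s-1$. Apply \eqref{mono} and \eqref{aslower} to the shifted law. They give, almost surely,
\[
\liminf_{n\to\infty}\frac{G_n^\eps}{\log n}\ge\frac{s-1}{16d\log r},
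\]
which proves (i).

(ii) Argue as in the proof of Lemma \ref{lemchain}, but also fix the size of the animal. We find $\bx,\by\in B_r$ and $m\le r^d$ such that, with probability at least $r^{-3d}/2$, some animal of size $m$ and weight at least $s$ contains $\bx$ and $\by$ and lies in $\{x_1\le z_1\le y_1\}$. Let $j=\lceil2\eps n/s\rceil$. Chain $j$ translates of this event, starting at the origin. With probability at least $(r^{-3d}/2)^j$, the result is an animal through $\orig$ of size $jm$ and weight at least $2\eps n$.

Note that $jm\le n/2+1/\eps$. For large $n$, we therefore have $n'=n-jm\ge n/3$ and $\PPP(N_{n'}\ge-\eps n)\ge1/2$. Take a union bound over the position of a site with least first coordinate. It shows that, with probability at least $(2n)^{-d}/2$, some animal of size $n'$ and weight at least $-\eps n$ has such a site at any prescribed location. We prescribe the location immediately to the right of the last translate of $\by$. This event is then independent of the chain, and the union of the two animals has size $n$ and weight at least $\eps n$. Hence
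\[
\liminf_{n\to\infty}\frac1n\log\PPP(N_n\ge\eps n)\ge-\frac{2\eps}{s}\log(2r^{3d})\ge-\frac{C\eps}{\log(1/\eps)}.\qquad\Box
\]

\begin{thebibliography}{99}

\bibitem{AGH}
R. Arratia, S. Garibaldi and A. W. Hales.
\newblock The van den Berg--Kesten--Reimer operator and inequality for infinite spaces.
\newblock {\em Bernoulli}, 24(1):433--448, 2018.

\bibitem{BSV}
J. Baslingker, D. Spivak and B. Vir\'ag.
\newblock Sharp integral condition for linear growth of greedy lattice animals.
\newblock arXiv:2611.24341, 2026.

\bibitem{BK85}
J. van den Berg and H. Kesten.
\newblock Inequalities with applications to percolation and reliability.
\newblock {\em J. Appl. Probab.}, 22:556--569, 1985.

\bibitem{BK93}
J. van den Berg and H. Kesten.
\newblock Inequalities for the time constant in first-passage percolation.
\newblock {\em Ann. Appl. Probab.}, 3(1):56--80, 1993.

\bibitem{CGGK}
J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten.
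\newblock Greedy lattice animals I: upper bounds.
\newblock {\em Ann. Appl. Probab.}, 3(4):1151--1169, 1993.

\bibitem{DGK}
A. Dembo, A. Gandolfi and H. Kesten.
\newblock Greedy lattice animals: negative values and unconstrained maxima.
\newblock {\em Ann. Probab.}, 29(1):205--241, 2001.

\bibitem{GK}
A. Gandolfi and H. Kesten.
\newblock Greedy lattice animals II: linear growth.
\newblock {\em Ann. Appl. Probab.}, 4(1):76--107, 1994.

\bibitem{Hammersley}
J. M. Hammersley.
\newblock Percolation processes: lower bounds for the critical probability.
\newblock {\em Ann. Math. Statist.}, 28:790--795, 1957.

\bibitem{Hammond}
A. Hammond.
\newblock Greedy lattice animals: geometry and criticality.
\newblock {\em Ann. Probab.}, 34(2):593--637, 2006. arXiv:math/0411459.

\bibitem{Hutchcroft}
T. Hutchcroft.
\newblock Power-law bounds for critical long-range percolation below the upper-critical dimension.
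\newblock {\em Probab. Theory Related Fields}, 181:533--570, 2021.

\bibitem{Kesten}
H. Kesten.
\newblock Aspects of first passage percolation.
\newblock {\em Lecture Notes in Math.}, 1180:125--264, 1986.

\bibitem{KR}
P. Koskela and S. Rohde.
\newblock Hausdorff dimension and mean porosity.
\newblock {\em Math. Ann.}, 309:593--609, 1997.

\bibitem{Martin}
J. B. Martin.
\newblock Linear growth for greedy lattice animals.
\newblock {\em Stoch. Proc. Appl.}, 98(1):43--66, 2002.

\bibitem{Nakajima}
S. Nakajima.
\newblock Divergence of non-random fluctuation in first passage percolation.
\newblock {\em Electron. Commun. Probab.}, 24, 2019.

\bibitem{Verges}
J. Verg\`es.
\newblock Concentration inequalities and large deviations for continuous greedy animals and paths.
\newblock arXiv:2503.01484, 2025.

\end{thebibliography}
\end{document}
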